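\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}{\overline{\varrho}}
\newcommand{\bt}{\overline{\vartheta}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vS}{\mathbb{S}}
\newcommand{\vT}{\mathbb{T}}
\newcommand{\bfphi}{\bm{\varphi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\res}{\mathrm{res}}
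\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\dt}{\,\mathrm{d}t}
\allowdisplaybreaks[1]

\begin{document}

\title{A short proof of the low Mach number limit on perforated domains\\
for the Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basari\'c and Chaudhuri proved that weak solutions of the
Navier--Stokes--Fourier system with Mach number $\ve^m$, in a domain with holes
of size $\ve^\alpha$ at distance $\ve$, converge to the strong solution of the
Oberbeck--Boussinesq system if $3<\alpha<m$ and the data are well prepared. We
give an elementary proof. It rests on a pointwise linearization, an explicit
correction of test functions and one weighted energy estimate. It needs only
$\alpha>3$ and $m>3$, and it also gives strong convergence of the velocity
gradients.
\end{abstract}

\maketitle

\section{Introduction}

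This paper concerns a compressible, viscous and heat-conducting fluid that moves
among many small obstacles. The obstacles have size $\ve^\alpha$ and mutual
distance at least $\ve$, the Mach number is $\ve^m$ and the Froude number is
$\ve^{m/2}$. We are interested in the limit $\ve\to0$.

Without obstacles this is the incompressible limit, studied for classical
solutions by Klainerman and Majda \cite{KM} and for weak solutions by Lions and
Masmoudi \cite{LM}. For heat-conducting fluids the limit is the
Oberbeck--Boussinesq system; see Feireisl and Novotn\'y \cite[Chapter 5]{FN}, and
Bella, Feireisl and Oschmann \cite{BFO2} for a proof by the relative energy
inequality. At fixed Mach number it is a homogenization problem. Allaire
\cite{All} showed that holes with $\alpha>3$ leave the incompressible equations
unchanged, and results of this type for compressible fluids are in
\cite{DFL,LP,OP,PS}.

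The two limits were combined for barotropic fluids in \cite{HKS,BFO1,BLMO}, and
for the full system by Basari\'c and Chaudhuri \cite{BC}, whose main theorem is
our subject. Like \cite{BFO1,BLMO}, their proof has two stages. They first
construct a dissipative solution of the limit system, which carries defect
measures. This uses a restriction operator for solenoidal fields, a second
cut-off for the pressure, the Div--Curl lemma, an approximation argument for the
thermal dissipation and maximal parabolic regularity. They then prove
weak--strong uniqueness for dissipative solutions. We know of no other proof of
their theorem.

We use none of these tools, and we never identify the limit of a nonlinear term.
Three observations make this possible.
\begin{enumerate}
\item We let the essential set \emph{shrink} to the reference state,
logarithmically in $\ve$. On it, every constitutive function equals its leading
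Taylor term up to a factor $1+o(1)$. The rest of the domain is still negligible.
\item One explicit formula makes a test function vanish near the holes, keeps its
divergence bounded, and preserves solenoidality. It yields both the momentum
equation and the Boussinesq relation.
\item We take the linearized \emph{entropy}, not the temperature, as the thermal
unknown. The energy then splits into the Oberbeck--Boussinesq energy and an
acoustic square. The square vanishes initially because the data are well
prepared, and it can be discarded at later times.
\end{enumerate}
As a result, the velocity and the entropy satisfy the weak formulation and the
energy inequality of the limit system up to $o(1)$. The classical computation of
Serrin \cite{Ser} then compares them directly with the strong solution.

Several ingredients are borrowed. The Helmholtz function and the splitting into
essential and residual parts come from \cite{FN}, where the essential range is
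fixed. The separation of entropy and acoustic modes is classical. Linearizing on
a shrinking good set is a device of Friesecke, James and M\"uller \cite{FJM} in
elasticity. Cutting off a vector potential that vanishes at the obstacle is due,
for one obstacle, to Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILL}, see
also \cite{IK}; related cut-offs for many holes appear in \cite[Section 6]{OP}.
The final estimate is a relative energy argument, as in \cite{BC,BFO2}, but it is
carried out after linearization and before passing to the limit.

\subsection{Primitive system}
Put $\delta:=\ve^m$. The density $\vr$, velocity $\vu$ and temperature $\vt$ solve
\begin{equation}\label{NSF}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\delta^{-2}\nabla p
 &=\Div\vS+\delta^{-1}\vr\nabla G,\\
\partial_t(\vr s)+\Div(\vr s\vu)-\Div\Big(\frac{\kappa(\vt)}{\vt}\nabla\vt\Big)
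 &=\frac1\vt\Big(\delta^2\,\vS:\nabla\vu+\frac{\kappa(\vt)}{\vt}|\nabla\vt|^2\Big),
\end{aligned}
\end{equation}
with the viscous stress
\[
\vS(\vt,\nabla\vu)=\mu(\vt)\,\vT\vu+\eta(\vt)(\Div\vu)\mathbb I,\qquad
\vT\vu:=\nabla\vu+\nabla^\top\vu-\tfrac23(\Div\vu)\mathbb I .
\]
The pressure $p$, internal energy $e$ and entropy $s$ are functions of
$(\vr,\vt)$ that obey Gibbs' relation $\vt Ds=De+pD(1/\vr)$.

\subsection{Perforated domain}
Let $\Omega\subset\mathbb R^3$ and $\mathcal O\Subset B(0,1)$ be bounded
$C^{2,\nu}$ domains, with $B(0,1)\setminus\overline{\mathcal O}$ connected. The
fluid occupies
\[
\Omega_\ve:=\Omega\setminus\bigcup_{n=1}^{N(\ve)}
 \big(x_{\ve,n}+\ve^\alpha\overline{\mathcal O}\big).
\]
The balls $B(x_{\ve,n},\ve^\alpha)$ lie in $\Omega$, and the balls
$B(x_{\ve,n},\ve^\alpha+\ve/2)$ are pairwise disjoint. Hence
$N(\ve)\lesssim\ve^{-3}$. On $\partial\Omega_\ve$ we impose $\vu=0$ and
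$\nabla\vt\cdot\mathbf n=0$.

\subsection{Constitutive relations}
As in \cite{BC,FN}, with $Y=\vr\vt^{-3/2}$ and $a>0$,
\[
p=\vt^{5/2}P(Y)+\frac a3\vt^4,\qquad
\vr e=\frac32\vt^{5/2}P(Y)+a\vt^4,\qquad
\vr s=\vr\,\mathcal S(Y)+\frac{4a}3\vt^3 .
\]
Here $P\in C^1[0,\infty)\cap C^3(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{equation}\label{P}
0<\frac{\frac53P(Y)-P'(Y)Y}{Y}\le c,\qquad
\mathcal S'(Y)=-\frac32\,\frac{\frac53P(Y)-P'(Y)Y}{Y^2},\qquad
\lim_{Y\to\infty}\frac{P(Y)}{Y^{5/3}}=p_\infty>0 .
\end{equation}
At $\vr=0$ the products $\vr e$ and $\vr s$ are defined by continuity. The
transport coefficients are $C^1$ and satisfy, with positive constants,
\begin{equation}\label{transport}
\underline\mu(1+\vt)\le\mu(\vt)\le\overline\mu(1+\vt),\quad
0\le\eta(\vt)\le\overline\eta(1+\vt),\quad
\underline\kappa(1+\vt^3)\le\kappa(\vt)\le\overline\kappa(1+\vt^3).
\end{equation}
The potential $G$ belongs to $W^{1,\infty}(\Omega)$, and $\int_\Omega G=0$.

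\subsection{Well-prepared initial data}
Fix constants $\br,\bt>0$. The initial data are
\[
\vr_{0,\ve}=\br+\delta\vr^{(1)}_{0,\ve},\qquad \vu_{0,\ve},\qquad
\vt_{0,\ve}=\bt+\delta\vt^{(1)}_{0,\ve},\qquad\text{where}\quad
\int_{\Omega_\ve}\vr^{(1)}_{0,\ve}=\int_{\Omega_\ve}\vt^{(1)}_{0,\ve}=0 .
\]
Extended by zero, $[\vr^{(1)}_{0,\ve},\vu_{0,\ve},\vt^{(1)}_{0,\ve}]$ is bounded
in $L^\infty(\Omega)$ and converges a.e.\ to $[\vr^{(1)}_0,\vu_0,\vt^{(1)}_0]$.
The limit satisfies
\begin{equation}\label{wp}
\partial_\vr p(\br,\bt)\,\vr^{(1)}_0+\partial_\vt p(\br,\bt)\,\vt^{(1)}_0=\br\,G .
\end{equation}

\subsection{Target system}
With all derivatives evaluated at $(\br,\bt)$, set
\[
A:=\frac{\partial_\vt p}{\partial_\vr p},\quad
c_1:=\frac{\partial_\vr p}{\br},\quad
c_2:=\frac{\br\,\partial_\vt e}{\bt},\quad
b:=c_2+A^2c_1,\quad \mu_0:=\mu(\bt),\quad k:=\frac{\kappa(\bt)}{\bt}.
\]
Then $c_1,c_2>0$, and $b=\br c_p/\bt$, where
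$c_p=\partial_\vt e+A\bt\,\partial_\vt p/\br^{\,2}$ is the specific heat at
constant pressure. Gibbs' relation gives
\begin{equation}\label{maxwell}
\br\,\partial_\vr s=-Ac_1,\qquad \br\,\partial_\vt s=c_2 .
\end{equation}
The Oberbeck--Boussinesq system, with the heat equation divided by $\bt$, is
\begin{equation}\label{OB}
\begin{aligned}
\br(\partial_t\vU+\vU\cdot\nabla\vU)+\nabla\Pi-\mu_0\Delta\vU&=-A\Theta\nabla G,
 \qquad\Div\vU=0,\\
b(\partial_t\Theta+\vU\cdot\nabla\Theta)-k\Delta\Theta&=A\nabla G\cdot\vU,
\end{aligned}
\end{equation}
with $\vU=0$ and $\nabla\Theta\cdot\mathbf n=0$ on $\partial\Omega$.

\subsection{Notation}
We write $Q=(0,T)\times\Omega$, $\iint$ for the integral over $Q$,
$\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $L^pX$ for $L^p(0,T;X(\Omega))$.
Constants implied by $\lesssim$ do not depend on $\ve$, which is always small.
For a function $f(\vr,\vt)$ we put
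\[
f_\ve:=f(\vr_\ve,\vt_\ve),\qquad
f^{(1)}_\ve:=\delta^{-1}\big(f_\ve-f(\br,\bt)\big).
\]
Every expression defined on $\Omega_\ve$ is extended by zero to $\Omega$, unless
it carries a hat.

Let $V:=\{\vv\in W_0^{1,2}(\Omega;\mathbb R^3):\Div\vv=0\}$. For pairs
$z=[\vv,\theta]$ and $\Phi=[\bfphi,\psi]$ define
\[
\langle z,\Phi\rangle:=\int_\Omega\br\,\vv\cdot\bfphi+b\,\theta\psi,\qquad
\fa(z,\Phi):=\int_\Omega\mu_0\nabla\vv:\nabla\bfphi+k\nabla\theta\cdot\nabla\psi,
\qquad
\fj(z,\Phi):=A\int_\Omega\nabla G\cdot(\theta\bfphi-\psi\vv),
\]
and $\|z\|^2:=\langle z,z\rangle$. The form $\fj$ is skew-symmetric.

\subsection*{Structure of the paper}
Section~\ref{S2} defines the solutions and states the theorem. Section~\ref{S3}
contains the uniform bounds and the linearization. Section~\ref{S4} shows that
the limit system holds approximately, and Section~\ref{S5} deduces convergence.

\section{Concepts of solution and main result}\label{S2}

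\subsection{Weak solution}
Write $\vS_\ve:=\vS(\vt_\ve,\nabla\vu_\ve)$. The scaled entropy flux and the
dissipation are
\[
\mathbf g_\ve:=\frac{\kappa(\vt_\ve)}{\vt_\ve}\nabla\vt^{(1)}_\ve,\qquad
\mathcal D_\ve:=\frac{\bt}{\vt_\ve}\Big(\vS_\ve:\nabla\vu_\ve
 +\frac{\kappa(\vt_\ve)}{\vt_\ve}|\nabla\vt^{(1)}_\ve|^2\Big).
\]

\begin{definition}\label{weak}
A \emph{weak solution} of \eqref{NSF} consists of functions $\vr_\ve\ge0$,
$\vu_\ve$ and $\vt_\ve>0$ on $(0,T)\times\Omega_\ve$ such that
\begin{gather*}
\vr_\ve\in L^\infty(0,T;L^{5/3}(\Omega_\ve)),\qquad
\vu_\ve\in L^2(0,T;W^{1,2}_0(\Omega_\ve)),\\
\vt_\ve\in L^\infty(0,T;L^4(\Omega_\ve)),\qquad
\vt_\ve,\ \log\vt_\ve\in L^2(0,T;W^{1,2}(\Omega_\ve)),
\end{gather*}
and with the following properties. There is a measure $\sigma_\ve$ on
$[0,T]\times\overline{\Omega}_\ve$ with $\bt\sigma_\ve\ge\delta^2\mathcal D_\ve$
such that, for all $\psi\in C^1_c([0,T)\times\overline\Omega_\ve)$ and
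$\bfphi\in C^1_c([0,T)\times\Omega_\ve;\mathbb R^3)$,
\begin{gather}
\iint\vr_\ve(\partial_t\psi+\vu_\ve\cdot\nabla\psi)
 +\int_{\Omega_\ve}\vr_{0,\ve}\psi(0)=0,\label{W1}\\
\begin{multlined}[b][0.85\textwidth]
\iint\Big[\vr_\ve\vu_\ve\cdot\partial_t\bfphi
 +(\vr_\ve\vu_\ve\otimes\vu_\ve-\vS_\ve):\nabla\bfphi
 +\frac{p_\ve}{\delta^2}\Div\bfphi+\frac{\vr_\ve}{\delta}\nabla G\cdot\bfphi\Big]\\
 +\int_{\Omega_\ve}\vr_{0,\ve}\vu_{0,\ve}\cdot\bfphi(0)=0,
\end{multlined}\label{W2}\\
\iint\Big[\vr_\ve s_\ve(\partial_t\psi+\vu_\ve\cdot\nabla\psi)
 -\delta\,\mathbf g_\ve\cdot\nabla\psi\Big]
 +\int_{\Omega_\ve}\vr_{0,\ve}s(\vr_{0,\ve},\vt_{0,\ve})\psi(0)
 =-\int\psi\,\mathrm d\sigma_\ve .\label{W3}
\end{gather}
Moreover, the total energy
\begin{equation}\label{W4}
\int_{\Omega_\ve}\Big(\frac{\delta^2}2\vr_\ve|\vu_\ve|^2+\vr_\ve e_\ve
 -\delta\vr_\ve G\Big)(t)
\end{equation}
equals, for a.e.\ $t$, the same expression formed with the initial data.
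\end{definition}

This is \cite[Definition 2.1]{BC} without the requirements that we do not use,
such as renormalization. For existence see \cite[Theorem 3.1]{FN}.

\subsection{Strong solution}

\begin{definition}\label{strong}
A pair $Z=[\vU,\Theta]$ is a \emph{strong solution} of \eqref{OB} on $[0,T^*)$ if
\[
Z\in W^{1,2}(0,\tau;L^2(\Omega))\cap L^2(0,\tau;W^{2,2}(\Omega))
\quad\text{for all }\tau<T^*,
\]
and if, for a.e.\ $t$, we have $\vU(t)\in V$ and
\begin{equation}\label{OBv}
\langle\partial_tZ+\vU\cdot\nabla Z,\Phi\rangle+\fa(Z,\Phi)+\fj(Z,\Phi)=0
\qquad\text{for all }\Phi\in V\times W^{1,2}(\Omega).
\end{equation}
\end{definition}

This class contains the one in \cite[Theorem 6.1]{BC}. It embeds in
$C([0,\tau];W^{1,2}(\Omega))$, so a strong solution can only emanate from data in
$V\times W^{1,2}(\Omega)$. That condition is also sufficient. Local existence is
quoted from the literature in \cite{BC}, and we recall the standard argument
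(cf.\ \cite[Chapter III]{Tem}) for completeness.

\begin{proposition}\label{existence}
For every $Z_0\in V\times W^{1,2}(\Omega)$ there are $T^*>0$ and a strong solution
on $[0,T^*)$ with $Z(0)=Z_0$.
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the self-adjoint operator of the form
$\fa+\langle\cdot,\cdot\rangle$ on $V\times W^{1,2}(\Omega)$. Elliptic regularity
for the Stokes and Neumann problems gives
$\|Z\|_{W^{2,2}}\lesssim\|\mathcal LZ\|$. Take Galerkin approximations in the
eigenbasis of $\mathcal L$ and test with $\mathcal LZ$. Since
$\|\vU\cdot\nabla Z\|_2\lesssim\|Z\|_{W^{1,2}}^{3/2}\|Z\|_{W^{2,2}}^{1/2}$, the
quantity $y=\langle\mathcal LZ,Z\rangle$ satisfies
$y'+\|\mathcal LZ\|^2\lesssim y+y^3$. The approximations are therefore bounded in
the class of Definition~\ref{strong} on a fixed interval, and the Aubin--Lions
lemma lets us pass to the limit.
\end{proof}

\subsection{Main result}
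As in \cite{BC}, the velocity is extended by zero and the temperature deviation
by $\widehat\vt^{(1)}_\ve:=E_\ve\vt^{(1)}_\ve$. Here
$E_\ve:W^{1,2}(\Omega_\ve)\to W^{1,2}(\Omega)$ may be any family of linear
extension operators with
\begin{equation}\label{E}
\|E_\ve f\|_{W^{1,2}(\Omega)}\lesssim\|f\|_{W^{1,2}(\Omega_\ve)} .
\end{equation}
One such family is constructed in Section~\ref{Sext}.

\begin{theorem}\label{main}
Let $\alpha>3$ and $m>3$, and let the domains, constitutive relations and initial
data be as in Section~1. Let $[\vr_\ve,\vu_\ve,\vt_\ve]$ be weak solutions of
\eqref{NSF} on $(0,T)\times\Omega_\ve$. Let $Z=[\vU,\Theta]$ be a strong solution
of \eqref{OB} on $[0,T^*)$, $T^*\le T$, with initial value
$Z_0:=[\vu_0,\vt^{(1)}_0]$. Then, as $\ve\to0$,
\[
\vu_\ve\rightharpoonup\vU\ \text{ in }L^2(0,T^*;W^{1,2}_0(\Omega;\mathbb R^3)),
\qquad
\widehat\vt^{(1)}_\ve\rightharpoonup\Theta\ \text{ in }L^2(0,T^*;W^{1,2}(\Omega)).
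\]
Moreover, $\vu_\ve\to\vU$ strongly in
$L^2(0,\tau;W^{1,2}_0(\Omega;\mathbb R^3))$ for every $\tau<T^*$.
\end{theorem}

\begin{remark}
Together with Proposition~\ref{existence}, this contains \cite[Theorem 2.6]{BC},
which is the weak convergence, along subsequences, for $3<\alpha<m$. That
statement also presupposes data from which a strong solution emanates. The
condition $m>\alpha$ is described as necessary in \cite[Remark 2.8]{BC}; the
theorem shows that it is only a feature of the cut-off used there. We do not
claim that $m>3$ is optimal, and we say nothing about times beyond $T^*$, for
which \cite{BC} obtains a dissipative solution as an intermediate result.
\end{remark}

\section{Preparation}\label{S3}

\subsection{Extension of functions}\label{Sext}
We recall why \eqref{E} can be achieved, following Lu and Pokorn\'y
\cite[Lemma 4.1]{LP}. Let $F$ be a bounded linear extension operator from
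$W^{1,2}(B(0,1)\setminus\overline{\mathcal O})$ to $W^{1,2}(B(0,1))$. Put
$F_0f:=\overline f+F(f-\overline f)$, where $\overline f$ is the mean of $f$.
By Poincar\'e's inequality,
\[
\|\nabla F_0f\|_{L^2}\lesssim\|\nabla f\|_{L^2},\qquad
\|F_0f\|_{L^2}\lesssim\|f\|_{L^2}+\|\nabla f\|_{L^2}.
\]
Both bounds persist when $F_0$ is rescaled to a ball of radius $\ve^\alpha\le1$.
Applying it in each of the disjoint balls $B(x_{\ve,n},\ve^\alpha)$ and summing
the squares gives \eqref{E}.

\subsection{Essential and residual parts}
Fix $\beta$ with $3<\beta<\min\{\alpha,m\}$, and set
$\omega:=|\log\ve|^{-1}$, $h:=\delta/\omega$ and $R:=\ve^\beta$. The hypotheses
on $\alpha$ and $m$ enter only through
\begin{equation}\label{scales}
\omega\to0,\qquad h^{4/3}=o(\delta),\qquad h=o(R),\qquad
\ve^\alpha\le R=o(\ve^3).
\end{equation}
Let
\[
d(\vr,\vt):=|\vr-\br|+|\vt-\bt|,\qquad W(\vr,\vt):=1+\vr^{5/3}+\vt^4 .
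\]
The \emph{essential set} $\mathcal M_\ess$ is the part of
$(0,T)\times\Omega_\ve$ where $d_\ve\le\omega$, and the \emph{residual set}
$\mathcal M_\res$ is the part where $d_\ve>\omega$. We write $\chi_\ve$ for the
indicator function of $\mathcal M_\ess$, and $[f]_\ess$, $[f]_\res$ for $f$
multiplied by the indicator function of the corresponding set.

Let $H:=\vr e-\bt\vr s$ be the Helmholtz function, and put
\[
\mathcal H(\vr,\vt):=H(\vr,\vt)-(\vr-\br)\,\partial_\vr H(\br,\bt)-H(\br,\bt).
\]
The following facts are essentially those of \cite[Lemma 5.1]{FN}.

\begin{lemma}\label{thermo}
For $\vr\ge0$ and $\vt>0$,
\begin{gather}
\mathcal H=\tfrac12(1+o(1))\big(c_1(\vr-\br)^2+c_2(\vt-\bt)^2\big)
 \quad\text{as }d\to0,\label{H1}\\
\mathcal H\gtrsim\min\{1,d^2\}\,W,\label{H2}\\
0\le p\lesssim W,\qquad
\vr\,|s-s(\br,\bt)|\lesssim W^{3/4}+\vr|\log\vt| .\label{H3}
\end{gather}
\end{lemma}

\begin{proof}
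By continuity we may assume $\vr>0$. Gibbs' relation gives
$\partial^2_\vr H(\vr,\bt)=\partial_\vr p(\vr,\bt)/\vr$ and
$\partial_\vt H=(1-\bt/\vt)\vr\,\partial_\vt e$. Hence
\[
\mathcal H(\vr,\vt)
=\int_{\br}^{\vr}(\vr-y)\frac{\partial_\vr p(y,\bt)}{y}\,\mathrm dy
+\int_{\bt}^{\vt}(y-\bt)\frac{\vr\,\partial_\vt e(\vr,y)}{y}\,\mathrm dy ,
\]
which implies \eqref{H1}. By \eqref{P}, $\vr\,\partial_\vt e\ge4a\vt^3$ and
$P'(Y)\ge\frac53P(Y)/Y-c$. As $P'$ is continuous and positive, it follows that
$P'(Y)\gtrsim Y^{2/3}$. Therefore
\[
\mathcal H\gtrsim\int_{\br}^{\vr}(\vr-y)y^{-1/3}\,\mathrm dy
+\int_{\bt}^{\vt}(y-\bt)y^2\,\mathrm dy .
\]
The right-hand side is continuous on $[0,\infty)^2$ and vanishes only at
$(\br,\bt)$. It is comparable to $d^2$ near that point and to
$\vr^{5/3}+\vt^4$ at infinity. This proves \eqref{H2}. Finally, \eqref{P} gives
$P(Y)\lesssim1+Y^{5/3}$ and $|\mathcal S(Y)|\lesssim1+|\log Y|$, and \eqref{H3}
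follows.
\end{proof}

\subsection{Uniform bounds}
Test functions depending only on $t$ in \eqref{W1} and \eqref{W3} show, for
a.e.\ $\tau$, that $\int_{\Omega_\ve}\vr^{(1)}_\ve(\tau)=0$ and that the total
entropy has increased by $\sigma_\ve([0,\tau]\times\overline\Omega_\ve)$.
Combined with \eqref{W4}, this gives
\begin{equation}\label{balance}
\mathcal E_\ve(\tau)+\frac{\bt}{\delta^2}
 \sigma_\ve([0,\tau]\times\overline\Omega_\ve)=\mathcal E_{0,\ve},\qquad
\mathcal E_\ve:=\int_{\Omega_\ve}\Big(\frac12\vr_\ve|\vu_\ve|^2
 +\frac{\mathcal H_\ve}{\delta^2}-\vr^{(1)}_\ve G\Big),
\end{equation}
where $\mathcal E_{0,\ve}$ is formed with the initial data. By \eqref{H1} and
bounded convergence,
\begin{equation}\label{E0}
\mathcal E_{0,\ve}\to\frac12\int_\Omega\Big(\br|\vu_0|^2+c_1|\vr^{(1)}_0|^2
 +c_2|\vt^{(1)}_0|^2-2\vr^{(1)}_0G\Big).
\end{equation}
Integration by parts gives, for $\vv,\vw\in W^{1,2}_0(\Omega;\mathbb R^3)$,
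\begin{equation}\label{korn}
\frac12\int_\Omega\vT\vv:\vT\vw
=\int_\Omega\nabla\vv:\nabla\vw+\frac13\int_\Omega\Div\vv\,\Div\vw .
\end{equation}
We denote the essential parts of the unknowns by
\[
\vv_\ve:=[\vu_\ve]_\ess,\qquad r_\ve:=[\vr^{(1)}_\ve]_\ess,\qquad
\zeta_\ve:=[\vt^{(1)}_\ve]_\ess .
\]

\begin{lemma}\label{bounds}
We have
\begin{gather}
\|[\vv_\ve,r_\ve,\zeta_\ve]\|_{L^\infty L^2}+\|\mathcal D_\ve\|_{L^1(Q)}
 +\delta^{-2}\sigma_\ve([0,T)\times\overline\Omega_\ve)\lesssim1,\label{B1}\\
\|[W_\ve]_\res\|_{L^\infty L^1}\lesssim h^2,\label{B2}\\
\|\vu_\ve\|_{L^2W^{1,2}}+\|\widehat\vt^{(1)}_\ve\|_{L^2W^{1,2}}
 +\|\log\vt_\ve\|_{L^2L^6}\lesssim1,\label{B3}\\
\big\|\big[\vr_\ve(1+|\vu_\ve|)^2
 +\delta\vr_\ve|s^{(1)}_\ve|(1+|\vu_\ve|)\big]_\res\big\|_{L^1(Q)}
 \lesssim h^{4/3},\label{B4}\\
\big\|\big[|\vS_\ve|+|\mathbf g_\ve|\big]_\res\big\|_{L^1(Q)}\lesssim h .\label{B5}
\end{gather}
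\end{lemma}

\begin{proof}
By \eqref{H2}, $|\vr-\br|\lesssim\mathcal H^{1/2}+\mathcal H$, so
$|\vr^{(1)}_\ve G|\le\frac12\delta^{-2}\mathcal H_\ve+C$. Thus \eqref{balance}
bounds the kinetic energy, $\delta^{-2}\int\mathcal H_\ve$ and
$\delta^{-2}\sigma_\ve$. Now \eqref{H2} gives \eqref{B1}. It also gives
\eqref{B2}, because $W_\ve\lesssim\omega^{-2}\mathcal H_\ve$ on
$\mathcal M_\res$.

Since $\vS:\nabla\vu=\frac\mu2|\vT\vu|^2+\eta|\Div\vu|^2$, \eqref{transport}
implies
\[
|\vT\vu_\ve|^2+|\nabla\vt^{(1)}_\ve|^2+\delta^{-2}|\nabla\log\vt_\ve|^2
\lesssim\mathcal D_\ve\quad\text{in }(0,T)\times\Omega_\ve .
\]
With \eqref{korn}, this bounds $\vu_\ve$. For $f\in W^{1,2}(\Omega_\ve)$ and
a.e.\ $t$, H\"older's inequality, \eqref{B2}, Sobolev's embedding on $\Omega$ and
\eqref{E} give
\[
\|f\|_{L^2(\mathcal M_\res(t))}\lesssim h^{2/3}\|E_\ve f\|_6
\lesssim h^{2/3}\|f\|_{W^{1,2}(\Omega_\ve)} .
\]
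As $h\to0$, this term can be absorbed, and we obtain
\[
\|E_\ve f\|_{W^{1,2}(\Omega)}\lesssim
\|\nabla f\|_{L^2(\Omega_\ve)}+\|\chi_\ve(t)f\|_2 .
\]
The choices $f=\vt^{(1)}_\ve(t)$ and $f=\log\vt_\ve(t)$ complete \eqref{B3}.

By \eqref{H3}, the integrand in \eqref{B4} is at most a constant times
\[
[\vr_\ve]_\res\,(1+|\vu_\ve|+|\log\vt_\ve|)^2+[W_\ve^{3/4}]_\res\,(1+|\vu_\ve|).
\]
By \eqref{B2}, $\|[\vr_\ve]_\res\|_{L^\infty L^{3/2}}\lesssim h^{4/3}$ and
$\|[W_\ve^{3/4}]_\res\|_{L^\infty L^{4/3}}\lesssim h^{3/2}$. The two brackets are
bounded in $L^2L^6$, and \eqref{B4} follows. Finally, \eqref{transport} gives
$|\vS_\ve|^2+|\mathbf g_\ve|^2\lesssim W_\ve\mathcal D_\ve$, so \eqref{B5}
follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Linearization}
Define the pressure mode $\pi_\ve$ and the entropy mode $\theta_\ve$ on $Q$ by
\begin{equation}\label{modes}
\pi_\ve:=r_\ve+A\zeta_\ve-\frac G{c_1},\qquad
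b\,\theta_\ve:=c_2\zeta_\ve-Ac_1r_\ve+AG .
\end{equation}
Using $b=c_2+A^2c_1$, we find the pointwise identities
\begin{equation}\label{square}
\theta_\ve=\zeta_\ve-\frac{Ac_1}b\,\pi_\ve,\qquad
c_1\Big(r_\ve-\frac G{c_1}\Big)^2+c_2\zeta_\ve^2
=b\,\theta_\ve^2+\frac{c_1c_2}b\,\pi_\ve^2 .
\end{equation}
They hold equally with $[\vr^{(1)}_0,\vt^{(1)}_0]$ in place of
$[r_\ve,\zeta_\ve]$. In that case \eqref{wp} says that the pressure mode is zero,
so the entropy mode is $\vt^{(1)}_0$.

Write $f_\ve\approx g_\ve$ if $f_\ve-g_\ve\to0$ in $L^1(Q)$.

\begin{lemma}\label{lin}
We have
\begin{align*}
\vr^{(1)}_\ve&\approx r_\ve, &
p^{(1)}_\ve-\br G&\approx\br c_1\pi_\ve,\\
\vr_\ve\vu_\ve&\approx\br\,\vv_\ve, &
\vr_\ve\vu_\ve\otimes\vu_\ve&\approx\br\,\vv_\ve\otimes\vv_\ve,\\
\vr_\ve s^{(1)}_\ve&\approx b\theta_\ve-AG, &
\vr_\ve s^{(1)}_\ve\vu_\ve&\approx(b\theta_\ve-AG)\vv_\ve,\\
\vS_\ve&\approx\chi_\ve\vS(\bt,\nabla\vu_\ve), &
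\mathbf g_\ve&\approx k\chi_\ve\nabla\widehat\vt^{(1)}_\ve .
\end{align*}
\end{lemma}

\begin{proof}
On $\mathcal M_\ess$ we have $d_\ve\le\omega\to0$. By Taylor's formula and
\eqref{maxwell}, each difference is bounded there by
\[
o(1)\big(1+r_\ve^2+\zeta_\ve^2+|\vu_\ve|^2+|\nabla\vu_\ve|
 +|\nabla\widehat\vt^{(1)}_\ve|\big),
\]
with $o(1)$ uniform in $(t,x)$. The bracket is bounded in $L^1(Q)$. In the holes
each difference vanishes. On $\mathcal M_\res$ each difference has $L^1$ norm
$\lesssim h^{4/3}/\delta+h=o(1)$, by \eqref{H3}, \eqref{B2}, \eqref{B4} and
\eqref{B5}.
\end{proof}

\section{Field equations on the homogenized domain}\label{S4}

Take any sequence $\ve\to0$. By Lemma~\ref{bounds}, along a subsequence,
\[
\vu_\ve\rightharpoonup\vu\ \text{ in }L^2W^{1,2}_0,\qquad
\widehat\vt^{(1)}_\ve\rightharpoonup\zeta\ \text{ in }L^2W^{1,2},\qquad
r_\ve\rightharpoonup r\ \text{ in }L^2(Q).
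\]
The holes and $\mathcal M_\res$ have vanishing measure, so $\chi_\ve\to1$ in
measure. Multiplication by $\chi_\ve$ therefore does not change weak limits in
$L^2(Q)$. In particular $\vv_\ve\rightharpoonup\vu$ and
$\zeta_\ve\rightharpoonup\zeta$. Let $\pi$ and $\theta$ be the weak limits of
$\pi_\ve$ and $\theta_\ve$, and put
\[
z_\ve:=[\vv_\ve,\theta_\ve],\qquad z:=[\vu,\theta].
\]
The functions $z_\ve$ are bounded in $L^\infty L^2$ and converge weakly to $z$ in
$L^2(Q)$.

\subsection{Continuity and entropy equations}
For $\psi\in C_c^\infty(Q)$, \eqref{W1} reads
$\iint(\delta\vr^{(1)}_\ve\partial_t\psi+\vr_\ve\vu_\ve\cdot\nabla\psi)=0$.
Hence $\Div\vu=0$, by Lemma~\ref{lin}.

Now let $\psi\in C_c^\infty([0,T)\times\overline\Omega)$. Subtract $s(\br,\bt)$
times \eqref{W1} from \eqref{W3} and divide by $\delta$. The term with
$\sigma_\ve$ is $O(\delta)$ by \eqref{B1}. The initial entropy density converges
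boundedly to $c_2\vt^{(1)}_0-Ac_1\vr^{(1)}_0=b\vt^{(1)}_0-AG$. Lemma~\ref{lin}
gives
\[
\iint\big[(b\theta_\ve-AG)(\partial_t\psi+\vv_\ve\cdot\nabla\psi)
 -k\nabla\zeta\cdot\nabla\psi\big]+\int_\Omega(b\vt^{(1)}_0-AG)\psi(0)\to0 .
\]
Since $G$ does not depend on $t$ and $\vu(t)\in V$, this means that
\begin{equation}\label{entropy}
\iint\big[b\theta_\ve(\partial_t\psi+\vv_\ve\cdot\nabla\psi)
 -k\nabla\zeta\cdot\nabla\psi+A\psi\,\vu\cdot\nabla G\big]
 +\int_\Omega b\,\vt^{(1)}_0\psi(0)\to0 .
\end{equation}
Taking $\psi=\psi(t)$ shows that
$\int_\Omega\theta(t)=\int_\Omega\vt^{(1)}_0=0$. Conservation of mass gives
$\int_\Omega r(t)=0$, and $\int_\Omega G=0$. By \eqref{modes}, first $\zeta(t)$
and then $\pi(t)$ has mean zero:
\begin{equation}\label{mean}
\int_\Omega\pi(t)=0\quad\text{for a.e.\ }t .
\end{equation}

\subsection{Momentum equation and Boussinesq relation}
Let $K_\ve:=\bigcup_nB(x_{\ve,n},2R)$. These balls are disjoint, and
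$|K_\ve|\lesssim R^3\ve^{-3}$.

\begin{lemma}\label{corrector}
Let $\bfphi\in C_c^\infty([0,T)\times\Omega;\mathbb R^3)$. For small $\ve$ there
is $\bfphi_\ve\in C_c^\infty([0,T)\times\Omega_\ve;\mathbb R^3)$ such that
$\mathbf d_\ve:=\bfphi-\bfphi_\ve$ satisfies
\begin{equation}\label{corr}
|\mathbf d_\ve|+|\partial_t\mathbf d_\ve|+|\Div\mathbf d_\ve|
 +R\,|\nabla\mathbf d_\ve|\le C(\bfphi)\,\mathbf 1_{K_\ve}.
\end{equation}
If $\Div\bfphi=0$, then $\Div\bfphi_\ve=0$.
\end{lemma}

\begin{proof}
Extend $\bfphi$ by zero and suppress $t$. With $y=x-x_{\ve,n}$, set
\[
\mathbf a_n(x):=\int_0^1\ell\,\bfphi(x_{\ve,n}+\ell y)\times y\,\mathrm d\ell,
\qquad
\mathbf b_n(x):=y\int_0^1\ell^2(\Div\bfphi)(x_{\ve,n}+\ell y)\,\mathrm d\ell .
\]
The identity
$\curl(\mathbf f\times y)=2\mathbf f+(y\cdot\nabla)\mathbf f-y\Div\mathbf f$
gives Poincar\'e's formula
\[
\curl\mathbf a_n+\mathbf b_n
=\int_0^1\frac{\mathrm d}{\mathrm d\ell}
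 \big[\ell^2\bfphi(x_{\ve,n}+\ell y)\big]\,\mathrm d\ell=\bfphi(x).
\]
Fix $\xi\in C_c^\infty(B(0,2))$ with $\xi=1$ on $B(0,1)$. Put
$\xi_n(x):=\xi(y/R)$ and
\[
\bfphi_\ve:=\bfphi-\sum_n\big(\curl(\xi_n\mathbf a_n)+\xi_n\mathbf b_n\big).
\]
Then $\bfphi_\ve$ vanishes on each ball $B(x_{\ve,n},R)$, which contains the
corresponding hole. Its support lies within distance $4R$ of that of $\bfphi$.

On $B(x_{\ve,n},2R)$ the fields $\mathbf a_n,\mathbf b_n$ are $O(R)$, their
spatial derivatives of order one and two are $O(1)$, and
$\nabla^j\xi_n=O(R^{-j})$. This bounds $\mathbf d_\ve$, $R\nabla\mathbf d_\ve$
and $\Div\mathbf d_\ve=\sum_n\Div(\xi_n\mathbf b_n)$. The construction commutes
with $\partial_t$, so \eqref{corr} follows. If $\Div\bfphi=0$, then every
$\mathbf b_n$ vanishes.
\end{proof}

\begin{lemma}\label{momentum}
We have $\pi=0$, and hence $\theta=\zeta$. For every solenoidal
$\bfphi\in C_c^\infty([0,T)\times\Omega;\mathbb R^3)$,
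\begin{equation}\label{mom}
\iint\big[\br\,\vv_\ve\cdot(\partial_t\bfphi+\vv_\ve\cdot\nabla\bfphi)
 -\mu_0\nabla\vu:\nabla\bfphi-A\theta\,\nabla G\cdot\bfphi\big]
 +\int_\Omega\br\,\vu_0\cdot\bfphi(0)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
At first let $\bfphi$ be arbitrary, not necessarily solenoidal. Write
$\mathbb F_\ve:=\vr_\ve\vu_\ve\otimes\vu_\ve-\vS_\ve$ and
\[
I_\ve(\bfphi):=\iint\big[\vr_\ve\vu_\ve\cdot\partial_t\bfphi
 +\mathbb F_\ve:\nabla\bfphi+\vr^{(1)}_\ve\nabla G\cdot\bfphi\big]
 +\int_{\Omega_\ve}\vr_{0,\ve}\vu_{0,\ve}\cdot\bfphi(0).
\]
Test \eqref{W2} with $\bfphi_\ve$. Since $\int\Div\bfphi_\ve=0$ and
$\int\nabla G\cdot\bfphi_\ve=-\int G\Div\bfphi_\ve$, we get
\begin{equation}\label{tested}
I_\ve(\bfphi_\ve)+\frac1\delta\iint(p^{(1)}_\ve-\br G)\Div\bfphi_\ve=0 .
\end{equation}

We claim that $I_\ve(\mathbf d_\ve)\to0$. By Lemma~\ref{bounds},
$[\mathbb F_\ve]_\ess$ is bounded in $L^1L^2$ and
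$\|[\mathbb F_\ve]_\res\|_{L^1(Q)}\lesssim h$. Thus \eqref{corr} and
\eqref{scales} give
\[
\Big|\iint\mathbb F_\ve:\nabla\mathbf d_\ve\Big|
\lesssim\frac{|K_\ve|^{1/2}}R+\frac hR
\lesssim\Big(\frac R{\ve^3}\Big)^{1/2}+\frac hR\to0 .
\]
By Lemma~\ref{lin}, each of $\vr_\ve\vu_\ve$, $\vr^{(1)}_\ve$ and
$p^{(1)}_\ve-\br G$ differs from a bounded sequence in $L^2(Q)$ by $o(1)$ in
$L^1(Q)$. Their integrals against bounded functions supported in
$[0,T]\times K_\ve$ therefore tend to zero. The initial term is $O(|K_\ve|)$.
This proves the claim, and it also shows that
\[
\iint(p^{(1)}_\ve-\br G)\Div\bfphi_\ve\to\br c_1\iint\pi\Div\bfphi .
\]
The claim and Lemma~\ref{lin} give
\begin{equation}\label{Ieps}
I_\ve(\bfphi_\ve)=\iint\big[\br\,\vv_\ve\cdot(\partial_t\bfphi
 +\vv_\ve\cdot\nabla\bfphi)-\vS(\bt,\nabla\vu):\nabla\bfphi
 +r\nabla G\cdot\bfphi\big]+\int_\Omega\br\,\vu_0\cdot\bfphi(0)+o(1).
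\end{equation}
In particular $I_\ve(\bfphi_\ve)$ is bounded. Multiplying \eqref{tested} by
$\delta$, we obtain $\iint\pi\Div\bfphi=0$ for all $\bfphi$. So $\pi$ does not
depend on $x$, and $\pi=0$ by \eqref{mean}. Then \eqref{square} and
\eqref{modes} give $\theta=\zeta$ and $r=G/c_1-A\theta$.

If $\bfphi$ is solenoidal, \eqref{tested} says that $I_\ve(\bfphi_\ve)=0$. Now
\eqref{Ieps} gives \eqref{mom}, because $\int_\Omega G\nabla G\cdot\bfphi=0$ and,
by \eqref{korn},
$\int_\Omega\vS(\bt,\nabla\vu):\nabla\bfphi=\mu_0\int_\Omega\nabla\vu:\nabla\bfphi$.
\end{proof}

\subsection{The approximate Oberbeck--Boussinesq system}
Let $\mathcal X$ be the space of pairs
$\Phi=[\bfphi,\psi]\in W^{1,2}(0,T;L^2(\Omega))\cap L^2W^{1,3}$ that vanish for
$t$ near $T$ and satisfy $\bfphi(t)\in V$ for a.e.\ $t$.

\begin{proposition}\label{approx}
We have $z\in L^2(0,T;V\times W^{1,2}(\Omega))$. For every $\Phi\in\mathcal X$,
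\begin{equation}\label{A1}
\int_0^T\big[\langle z_\ve,\partial_t\Phi+\vv_\ve\cdot\nabla\Phi\rangle
 -\fa(z,\Phi)-\fj(z,\Phi)\big]\dt+\langle Z_0,\Phi(0)\rangle\to0 .
\end{equation}
For a.e.\ $t\in(0,T)$, with $o(1)$ independent of $t$,
\begin{equation}\label{A2}
\frac12\|z_\ve(t)\|^2+\int_0^t\!\int_\Omega\mathcal D_\ve
\le\frac12\|Z_0\|^2+o(1).
\end{equation}
\end{proposition}

\begin{proof}
The first assertion follows from $\Div\vu=0$ and $\theta=\zeta$. For smooth
$\Phi$ with $\bfphi$ compactly supported, \eqref{A1} is the sum of
\eqref{entropy} and \eqref{mom}. Such $\Phi$ are dense in $\mathcal X$. To see
this, reflect at $t=0$, mollify in time, and use that $C^\infty(\overline\Omega)$
is dense in $W^{1,3}(\Omega)$ and that solenoidal $C_c^\infty$ fields are dense
in $\{\bfphi\in W^{1,3}_0(\Omega;\mathbb R^3):\Div\bfphi=0\}$, which holds on
every bounded Lipschitz domain \cite[Section III.4]{Gal}. The linear functionals
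in \eqref{A1} are bounded on $\mathcal X$ uniformly in $\ve$, since
\[
\int_0^T|\langle z_\ve,\vv_\ve\cdot\nabla\Phi\rangle|\dt\lesssim
\|z_\ve\|_{L^\infty L^2}\|\vu_\ve\|_{L^2L^6}\|\nabla\Phi\|_{L^2L^3}.
\]
Hence \eqref{A1} holds on all of $\mathcal X$.

In $\mathcal E_\ve(t)$, drop the nonnegative residual parts of the first two
terms. The residual part of the third is $O(h^2/\delta)=o(1)$ by \eqref{B2}.
Using \eqref{H1} and \eqref{B1}, and then \eqref{square}, we get
\[
\mathcal E_\ve(t)\ge\frac12\int_\Omega\big(\br|\vv_\ve|^2+c_1r_\ve^2
 +c_2\zeta_\ve^2-2r_\ve G\big)(t)-o(1)
\ge\frac12\|z_\ve(t)\|^2-\int_\Omega\frac{G^2}{2c_1}-o(1).
\]
The initial pressure mode vanishes, so \eqref{E0} and \eqref{square} give
$\mathcal E_{0,\ve}\to\frac12\|Z_0\|^2-\int_\Omega G^2/(2c_1)$. Now \eqref{A2}
follows from \eqref{balance}.
\end{proof}

\section{Convergence}\label{S5}

\subsection{Comparison with the strong solution}
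Put $\mu_*:=\underline\mu\,\bt$, so that $0<\mu_*\le\mu_0$, and let
$\vw_\ve:=\vv_\ve-\vU$.

\begin{proposition}\label{compare}
Let $\tau<T^*$. Let $\phi\in W^{1,2}(0,T)$ be nonincreasing, with $\phi=0$ on
$[\tau,T]$. Then
\[
\int_0^\tau\Big[-\frac{\phi'}2\|z_\ve-Z\|^2
 +\mu_*\phi\,\|\nabla(\vu_\ve-\vU)\|_2^2\Big]\dt
\le-\int_0^\tau\phi\,\langle z_\ve-Z,\vw_\ve\cdot\nabla Z\rangle\dt+o(1).
\]
\end{proposition}

\begin{proof}
All time integrals are over $(0,\tau)$. On this interval
$Z\in L^\infty(W^{1,2})\cap L^2(W^{1,3})$, so $|Z||\nabla Z|$ and
$\partial_tZ+\vU\cdot\nabla Z$ are square integrable.

\emph{The cross term.} Take $\Phi=\phi Z\in\mathcal X$ in \eqref{A1}, and write
\[
\langle z_\ve,\partial_tZ+\vv_\ve\cdot\nabla Z\rangle
=\langle z_\ve,\partial_tZ+\vU\cdot\nabla Z\rangle
+\langle Z,\vw_\ve\cdot\nabla Z\rangle
+\langle z_\ve-Z,\vw_\ve\cdot\nabla Z\rangle .
\]
Multiply by $\phi$ and integrate. By weak convergence and \eqref{OBv} with
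$\Phi=z(t)$, the first term on the right tends to
$-\int\phi\,[\fa(Z,z)+\fj(Z,z)]$. The second tends to
\[
\frac12\int\phi\int_\Omega(\vu-\vU)\cdot\nabla\big(\br|\vU|^2+b\Theta^2\big)=0,
\]
because $(\vu-\vU)(t)\in V$. As $\fj(Z,z)+\fj(z,Z)=0$, we obtain
\begin{equation}\label{C1}
\int\big[-\phi'\langle z_\ve,Z\rangle+2\phi\,\fa(z,Z)\big]
=\phi(0)\|Z_0\|^2+\int\phi\,\langle z_\ve-Z,\vw_\ve\cdot\nabla Z\rangle+o(1).
\end{equation}

\emph{The two energies.} Taking $\Phi=Z(t)$ in \eqref{OBv} gives
\begin{equation}\label{C2}
\int\Big[-\frac{\phi'}2\|Z\|^2+\phi\,\fa(Z,Z)\Big]=\frac{\phi(0)}2\|Z_0\|^2 .
\end{equation}
Multiplying \eqref{A2} by $-\phi'\ge0$ and integrating gives
\begin{equation}\label{C3}
\int\Big[-\frac{\phi'}2\|z_\ve\|^2+\phi\int_\Omega\mathcal D_\ve\Big]
\le\frac{\phi(0)}2\|Z_0\|^2+o(1).
\end{equation}

\emph{The dissipation.} Let $m_\ve:=\mu_0\chi_\ve+\mu_*(1-\chi_\ve)\ge\mu_*$. We
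have $\bt\mu(\vt)/\vt\ge\mu_*$ for all $\vt>0$, and $\vt_\ve\to\bt$ uniformly on
$\mathcal M_\ess$. Hence, uniformly on $Q$,
\begin{align*}
(1+o(1))\,\mathcal D_\ve
&\ge\frac{m_\ve}2|\vT\vu_\ve|^2+k\chi_\ve|\nabla\widehat\vt^{(1)}_\ve|^2\\
&\ge\frac{\mu_*}2|\vT(\vu_\ve-\vU)|^2
 +\frac{m_\ve}2\big(2\,\vT\vu_\ve-\vT\vU\big):\vT\vU
 +k\chi_\ve\big(2\nabla\widehat\vt^{(1)}_\ve-\nabla\Theta\big)\cdot\nabla\Theta .
\end{align*}
The last two terms pass to the limit by weak convergence, since $\chi_\ve\to1$ in
measure. With \eqref{korn}, \eqref{B1} and $\zeta=\theta$, this gives
\begin{equation}\label{C4}
\int\phi\int_\Omega\mathcal D_\ve\ge
\int\phi\,\big[\mu_*\|\nabla(\vu_\ve-\vU)\|_2^2+2\fa(z,Z)-\fa(Z,Z)\big]-o(1).
\end{equation}
Insert \eqref{C4} into \eqref{C3}, add \eqref{C2} and subtract \eqref{C1}. The
terms containing $\fa$ and $\|Z_0\|^2$ cancel, and the assertion follows.
\end{proof}

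\subsection{Proof of Theorem \ref{main}}
Fix $\tau<T^*$. Since $\vw_\ve=\chi_\ve(\vu_\ve-\vU)-(1-\chi_\ve)\vU$, the
inequalities of H\"older, Sobolev and Young give
\begin{align*}
|\langle z_\ve-Z,\vw_\ve\cdot\nabla Z\rangle|
&\le C_0\|z_\ve-Z\|\,\|\nabla Z\|_3
 \big(\|\nabla(\vu_\ve-\vU)\|_2+\|(1-\chi_\ve)\vU\|_6\big)\\
&\le\frac\lambda2\|z_\ve-Z\|^2+\frac{\mu_*}2\|\nabla(\vu_\ve-\vU)\|_2^2
 +C_0\|z_\ve-Z\|\,\|\nabla Z\|_3\|(1-\chi_\ve)\vU\|_6 ,
\end{align*}
where $C_0=C_0(\Omega,\br,b)$ and $\lambda(t):=C_0^2\|\nabla Z(t)\|_3^2/\mu_*$.
The last term tends to zero in $L^1(0,\tau)$, because $(1-\chi_\ve)\vU\to0$ in
$L^2(0,\tau;L^6(\Omega))$ by dominated convergence. Also
$\lambda\lesssim\|Z\|_{W^{1,2}}\|Z\|_{W^{2,2}}$, so $\lambda\in L^2(0,\tau)$.

In Proposition~\ref{compare} choose
\[
\phi(t):=(\tau-t)e^{-\Lambda(t)}\quad\text{for }t\le\tau,\qquad
\Lambda(t):=\int_0^t\lambda .
\]
Then $-\phi'=\lambda\phi+e^{-\Lambda}$ on $(0,\tau)$, and we obtain
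\[
\int_0^\tau e^{-\Lambda(t)}\Big[\|z_\ve-Z\|^2
 +\mu_*(\tau-t)\|\nabla(\vu_\ve-\vU)\|_2^2\Big]\dt\to0 .
\]
As $\tau<T^*$ is arbitrary, $z=Z$ on $(0,T^*)\times\Omega$. That is, $\vu=\vU$
and $\zeta=\theta=\Theta$. Moreover $\nabla\vu_\ve\to\nabla\vU$ in
$L^2((0,\tau)\times\Omega)$ for every $\tau<T^*$. Every sequence $\ve\to0$ thus
has a subsequence along which the assertions hold, always with the same limit, so
they hold for the whole family. \qed

\begin{thebibliography}{99}

\bibitem{All} G.~Allaire, \emph{Homogenization of the Navier--Stokes equations in
open sets perforated with tiny holes, I and II}, Arch. Rational Mech. Anal. 113
(1990), 209--259 and 261--298.

\bibitem{BC} D.~Basari\'c and N.~Chaudhuri, \emph{Low Mach number limit on
perforated domains for the evolutionary Navier--Stokes--Fourier system},
Nonlinearity 37 (2024), 065008. Numbering refers to arXiv:2303.10074.

\bibitem{BFO1} P.~Bella, E.~Feireisl and F.~Oschmann, \emph{$\Gamma$-convergence
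for nearly incompressible fluids}, J. Math. Phys. 64 (2023); arXiv:2212.06729.

\bibitem{BFO2} P.~Bella, E.~Feireisl and F.~Oschmann, \emph{Rigorous derivation
of the Oberbeck--Boussinesq approximation revealing unexpected term}, Comm. Math.
Phys. 403 (2023); arXiv:2206.14041.

\bibitem{BLMO} P.~Bella, F.~Lemming, R.~Marziani and F.~Oschmann,
\emph{Brinkman's law as $\Gamma$-limit of compressible low Mach Navier--Stokes
equations and application to randomly perforated domains}, arXiv:2505.11213.

\bibitem{DFL} L.~Diening, E.~Feireisl and Y.~Lu, \emph{The inverse of the
divergence operator on perforated domains with applications to homogenization
problems for the compressible Navier--Stokes system}, ESAIM Control Optim. Calc.
Var. 23 (2017), 851--868.

\bibitem{FN} E.~Feireisl and A.~Novotn\'y, \emph{Singular limits in
thermodynamics of viscous fluids}, 2nd ed., Birkh\"auser, 2017.

\bibitem{FJM} G.~Friesecke, R.~D.~James and S.~M\"uller, \emph{A theorem on
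geometric rigidity and the derivation of nonlinear plate theory from
three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002), 1461--1506.

\bibitem{Gal} G.~P.~Galdi, \emph{An introduction to the mathematical theory of
the Navier--Stokes equations. Steady-state problems}, 2nd ed., Springer, 2011.

\bibitem{HKS} R.~M.~H\"ofer, K.~Kowalczyk and S.~Schwarzacher, \emph{Darcy's law
as low Mach and homogenization limit of a compressible fluid in perforated
domains}, Math. Models Methods Appl. Sci. 31 (2021), 1787--1819.

\bibitem{IK} D.~Iftimie and J.~P.~Kelliher, \emph{Remarks on the vanishing
obstacle limit for a 3D viscous incompressible fluid}, Proc. Amer. Math. Soc. 137
(2009), 685--694.

\bibitem{ILL} D.~Iftimie, M.~C.~Lopes Filho and H.~J.~Nussenzveig Lopes,
\emph{Incompressible flow around a small obstacle and the vanishing viscosity
limit}, Comm. Math. Phys. 287 (2009), 99--115.

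\bibitem{KM} S.~Klainerman and A.~Majda, \emph{Singular limits of quasilinear
hyperbolic systems with large parameters and the incompressible limit of
compressible fluids}, Comm. Pure Appl. Math. 34 (1981), 481--524.

\bibitem{LM} P.-L.~Lions and N.~Masmoudi, \emph{Incompressible limit for a
viscous compressible fluid}, J. Math. Pures Appl. 77 (1998), 585--627.

\bibitem{LP} Y.~Lu and M.~Pokorn\'y, \emph{Homogenization of stationary
Navier--Stokes--Fourier system in domains with tiny holes}, J. Differential
Equations 278 (2021), 463--492.

\bibitem{OP} F.~Oschmann and M.~Pokorn\'y, \emph{Homogenization of the unsteady
compressible Navier--Stokes equations for adiabatic exponent $\gamma>3$},
J. Differential Equations 377 (2023); arXiv:2302.13789.

\bibitem{PS} M.~Pokorn\'y and E.~Sk\v{r}\'{\i}\v{s}ovsk\'y, \emph{Homogenization
of the evolutionary compressible Navier--Stokes--Fourier system in domains with
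tiny holes}, J. Elliptic Parabol. Equ. 7 (2021), 361--391.

\bibitem{Ser} J.~Serrin, \emph{The initial value problem for the Navier--Stokes
equations}, in: Nonlinear Problems, Univ. of Wisconsin Press, 1963, 69--98.

\bibitem{Tem} R.~Temam, \emph{Navier--Stokes equations. Theory and numerical
analysis}, North-Holland, 1977.

\end{thebibliography}

\end{document}
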